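\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\coker}{coker}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Rh}{\widehat R}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsubsection}

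\title[Splinter loci of excellent schemes]{Splinter loci of excellent schemes: openness in prime characteristic and its failure in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datta and Tucker proved that the splinter locus is open for two large classes of schemes of prime characteristic, and predicted the same for all excellent schemes. We prove their prediction in prime characteristic. In fact, it suffices that every integral closed subscheme be regular on a dense open set, and nothing need be assumed about formal fibers. In mixed characteristic we disprove the prediction, even at points of positive residue characteristic. We construct an excellent normal domain of dimension four which is a splinter at a maximal ideal of residue characteristic $7$, but on no open neighborhood of that ideal.
\end{abstract}

\maketitle

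\section{Introduction}

A noetherian ring $R$ is called a splinter if every finite map $R\to S$ that is surjective on spectra splits $R$-linearly. The definition involves infinitely many covers, so it is not clear whether
\[
\Spl(X):=\{x\in X:\cO_{X,x}\text{ is a splinter}\}
\]
is open in a given locally noetherian scheme $X$. For quasi-excellent $\mathbf Q$-schemes it is the normal locus, which is open. In prime characteristic, Datta and Tucker proved openness when $X$ is $F$-finite, and when $X$ is locally essentially of finite type over a noetherian local ring with geometrically regular formal fibers \cite[Thm.\ 1.0.1]{DT21}. In their introduction they predict openness for excellent schemes of any characteristic. Our first result establishes this in prime characteristic, under a much weaker hypothesis.

\begin{theorem}[see Theorem \ref{thm:open}]\label{intro:open}
Let $X$ be a locally noetherian scheme of prime characteristic $p>0$ in which every integral closed subscheme has a nonempty regular open subscheme. Then $\Spl(X)$ is open. In particular, every quasi-excellent $\mathbf F_p$-scheme has an open splinter locus.
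\end{theorem}

\noindent Some hypothesis is needed, since openness fails for certain locally excellent rings \cite[\S4.3]{DT21}. We also extend to this setting the finiteness of trace ideals in $F$-pure rings and the detection of splinters by a single finite cover (Theorem \ref{thm:affine}).

Several related results have appeared since \cite{DT21}. Lyu treated essentially finite type $F$-pure homomorphisms out of $F$-pure local rings, as well as birational derived splinters \cite{Lyu22}. Hochster and Yao showed that the strongly $F$-regular locus of any excellent ring of prime characteristic is open, and they proved openness of the $F$-pure locus under mild further assumptions \cite{HY25}. Lyu and Meng weakened these hypotheses and proved semicontinuity of $F$-splitting numbers and of the $F$-signature \cite{LM25}.

In mixed characteristic, the prediction fails for an elementary reason if it is read literally. A normal point of characteristic zero is always a splinter, but it can lie in the closure of the non-splinter locus (Example \ref{ex:easy}). The substantial question, posed in \cite[\S1.4]{BMP24}, is whether the splinter property spreads from a point of \emph{positive} residue characteristic to a neighborhood. That paper proves openness of the related $p$-almost splinter locus for normal $\mathbf Q$-Gorenstein domains of finite type over a discrete valuation ring. Our second result shows that for excellent rings the answer to the question is no.

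\begin{theorem}[see Theorem \ref{thm:counter}]\label{intro:counter}
There is a normal domain $R$ of dimension $4$, of finite type over an excellent Dedekind domain, with the following properties. The scheme $\Spec(R)$ contains an irreducible closed subset of dimension one whose closed points $\m_\ell$ are indexed by the prime numbers $\ell\ne3$. The point $\m_\ell$ has residue characteristic $\ell$, and
\[
\Spec(R)\setminus\Spl(R)=\{\m_\ell:\ell\equiv2\bmod 3\}.
\]
Thus $\Spl(R)$ is not constructible. For $\ell\equiv1\bmod3$ the ring $R_{\m_\ell}$ is a splinter, but $R_f$ is not a splinter for any $f\notin\m_\ell$.
\end{theorem}

\noindent The example has infinitely many residue characteristics. We do not decide whether splinter loci are open for excellent $\ZZ_{(p)}$-schemes of mixed characteristic. In particular, the question over a discrete valuation ring is not settled here.

Let us describe the proofs. For Theorem \ref{intro:open} we work generically along $\mathbf V(\p)$ for a fixed prime $\p$, as in \cite{HY25,LM25}. We construct a module $H$ that spreads out the injective hull of the residue field at $\p$. An Artin--Rees argument shows that if $R_\p$ is $F$-pure then, after one localization, $H$ carries a Frobenius action fixing a generator of $(0:_H\p)$. This single action controls all finite covers at once.

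The ring of Theorem \ref{intro:counter} is a cone over the blow-up of the plane at nine generic points of the Fermat cubic. Blow-ups at nine points were studied in prime characteristic by Krah and Vial \cite[\S11]{KV23}, who leave open whether the very general one is a splinter. We show that the cone is a splinter at primes of ordinary reduction. The proof combines a connectedness theorem in characteristic zero with Bhatt's theorem on absolute integral closures. At supersingular primes the cone is not a splinter once the base is sufficiently ramified. We therefore choose a base that is ramified at every prime.

\smallskip
\noindent\emph{Structure of the paper:} Section \ref{sec:prelim} records the known results that we use. Section \ref{sec:generic} proves a generic splitting theorem in prime characteristic, and Section \ref{sec:cones} studies the cones. These two sections are independent of each other. The main results are deduced in Section \ref{sec:locus}.

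\smallskip
\noindent\emph{Conventions:} Rings are commutative and unital, and $\Spl(R):=\Spl(\Spec R)$. For a domain $R$, we write $R^+$ for its integral closure in an algebraic closure of $\Frac(R)$. In characteristic $p$, an additive map $\theta$ of $R$-modules is \emph{$p$-linear} if $\theta(ax)=a^p\theta(x)$ for all $a\in R$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Splinters and traces}
Splinters are normal. The splinter property can be checked on local rings, is preserved by localization, and descends along faithfully flat maps of noetherian rings. A noetherian domain $R$ is a splinter if and only if $R\to R^+$ is pure. See \cite{DT19} for these facts. Regular rings are splinters \cite{And18}, and so are normal noetherian $\mathbf Q$-algebras.

For a finite algebra $S$ over a noetherian ring $R$, put
\[
\tau_{S/R}:=\{\psi(1):\psi\in\Hom_R(S,R)\}.
\]
This ideal commutes with flat base change, and $R_\p\to S_\p$ splits exactly when $\tau_{S/R}\not\subseteq\p$. If $R$ is $F$-pure, then $\tau_{S/R}$ is radical. Indeed, this may be checked over the completed local rings of $R$, which are Frobenius split, and there it is \cite[Cor.\ 3.2.4]{DT21}.

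\subsection{Purity and local cohomology}
A finite pure map of noetherian rings splits \cite[Cor.\ 5.2]{HR76}. We test purity as follows.

\begin{lemma}[{\cite[Lem.\ 2.1]{HH95}}]\label{lem:socle}
Let $R$ be a noetherian local ring, $E$ the injective hull of its residue field, and $\eta$ a generator of the socle of $E$. A ring map $R\to B$ is pure if and only if $\eta\otimes1\neq0$ in $E\otimes_RB$.
\end{lemma}

In mixed characteristic we rely on the following theorem.

\begin{theorem}[{\cite[Thm.\ 5.1]{Bha20}}]\label{thm:bhatt}
Let $(A,\m)$ be a complete noetherian local domain of mixed characteristic. Then $H^i_\m(A^+)=0$ for $i<\dim A$.
\end{theorem}

\section{Generic splitting in prime characteristic}\label{sec:generic}

In this section $R$ is a noetherian ring, $\p$ is a prime ideal, $A:=R/\p$ and $\gr_n:=\p^n/\p^{n+1}$. To \emph{shrink} means to replace $R$ by $R_f$ for some $f\notin\p$. An $R$-module is \emph{$A$-filtered} if it has a finite filtration with all factors isomorphic to $A$. By graded generic freeness \cite[Thm.\ 14.4]{Eis95}, we may shrink so that every $\gr_n$ is a free $A$-module. We assume this in the next two subsections.

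\subsection{Spreading out the injective hull}
The following module replaces the local cohomology of a canonical module that is used in \cite{HY25}.

\begin{lemma}\label{lem:hull}
There is an $R$-module $H$, equal to the union of its submodules $H_n:=(0:_H\p^n)$, with the following properties.
\begin{enumerate}
\item $H_1$ is a free $A$-module on one generator $s$.
\item Multiplication induces isomorphisms $H_{n+1}/H_n\to\Hom_A(\gr_n,H_1)$ for all $n$.
\item $\Ext^1_R(M,H)=0$ for every $A$-filtered module $M$.
\item $H_\p$ is an injective hull of the residue field of $R_\p$.
\end{enumerate}
These properties persist under shrinking.
\end{lemma}

\begin{proof}
Start with $H_1=A$. Suppose that $H_1\subseteq\dots\subseteq H_n$ have been constructed, that $H_j=(0:_{H_n}\p^j)$ for $j\le n$, and that (2) holds for indices less than $n$.

We claim that a linear map $u\colon\p\to H_n$ which kills $\p^n$ is multiplication by an element of $H_n$. If $u$ kills $\p^{j+1}$ with $1\le j<n$, then $u$ induces a map $\gr_j\to H_1$. By (2), this map is multiplication by some $h\in H_{j+1}$. Subtracting multiplication by $h$ from $u$ gives a map that kills $\p^j$, so the claim follows by descending induction. In particular, $\Ext^1_{R/\p^n}(A,H_n)=0$.

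Any linear map $\p\to H_n$ kills $\p^{n+1}$ and sends $\p^n$ into $H_1$. Hence restriction defines a map
\[
\Ext^1_R(A,H_n)=\coker\bigl(H_n\to\Hom_R(\p,H_n)\bigr)\longrightarrow\Hom_A(\gr_n,H_1).
\]
It is injective by the claim. It is surjective because $\gr_n\subseteq\p/\p^{n+1}$ is an inclusion of $R/\p^n$-modules with $A$-filtered cokernel. Choose $u_1,\dots,u_m\colon\p\to H_n$ whose restrictions form a basis of $\Hom_A(\gr_n,H_1)$, and set
\[
H_{n+1}:=\Bigl(H_n\oplus\bigoplus_{i=1}^mRe_i\Bigr)\Big/\bigl\langle ae_i-u_i(a):a\in\p,\ 1\le i\le m\bigr\rangle .
\]
Then $H_n$ embeds in $H_{n+1}$ with quotient $A^m$, and (2) holds for the index $n$ by construction. It follows that $(0:_{H_{n+1}}\p^n)=H_n$, so the induction continues.

Let $H:=\bigcup_nH_n$. Every map $\p\to H$ lands in some $H_n$, and it is then multiplication by an element of $H_{n+1}$. Thus $\Ext^1_R(A,H)=0$, which gives (3).

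The module $H_\p$ is $\p$-power torsion with simple socle, so it embeds in the injective hull $E$ of the residue field. Both $(H_n)_\p$ and $(0:_E\p^n)$ have the same length as $R_\p/\p^nR_\p$. This proves (4). Finally, the construction commutes with shrinking.
\end{proof}

\subsection{A Frobenius action}
The next argument is modeled on the usual proof of the theorem on formal functions.

\begin{proposition}\label{prop:theta}
Suppose that $R$ has characteristic $p>0$ and that $R_\p$ is $F$-pure. After shrinking, there is a $p$-linear map $\Theta\colon H\to H$ with $\Theta(s)=s$.
\end{proposition}

\begin{proof}
Shrink so that $R/\p^{[p]}$ is $A$-filtered. The $p$-linear maps from a module $M$ to $H$ form the group $\Hom_R(M,F_*H)=\Hom_R(F^*M,H)$. Besides its Frobenius-twisted structure, $F_*H$ has a second, commuting action of $R$, namely the original action on $H$. We call it the \emph{outer} action. It induces an outer action on each $\Ext^i_R(M,F_*H)$.

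\emph{Step 1: $W:=\Ext^1_R(A,F_*H)$ is finitely generated for the outer action.} We have $W=\coker(H\to\Hom_R(F^*\p,H))$. Let $J$ be the kernel of the surjection $F^*\p\to\p^{[p]}$. By Lemma \ref{lem:hull}(3), every map $\p^{[p]}\to H$ extends to $R$. Therefore $W$ embeds in $\Hom_R(J,H)$. The module $J$ is finitely generated and supported on $\mathbf V(\p)$, so $\Hom_R(J,H)=\Hom_R(J,H_m)$ for some $m$. This module is finitely generated.

\emph{Step 2: the obstructions form a noetherian module.} Put $C_n:=\Hom_R(H_n,F_*H)$. As $H_{n+1}/H_n$ is dual to the free $A$-module $\gr_n$, there is a connecting map
\[
\ob\colon C_n\longrightarrow\Ext^1_R(H_{n+1}/H_n,F_*H)=\gr_n\otimes_AW .
\]
It is linear for the outer action, and $\theta\in C_n$ extends to $H_{n+1}$ if and only if $\ob(\theta)=0$.

Let $y_1,\dots,y_k$ generate $\p$. Make $\bigoplus_n\gr_n\otimes_AW$ a graded $R[Y_1,\dots,Y_k]$-module, with $R$ acting by the outer action and $Y_i$ acting through $y_i\colon\gr_n\to\gr_{n+1}$. This module is generated by $W$, so it is noetherian. For $\theta\in C_n$ we have $\theta\circ y_i\in C_{n+1}$, and naturality of connecting maps gives $\ob(\theta\circ y_i)=Y_i\ob(\theta)$. Hence $\bigoplus_{n\geq1}\ob(C_n)$ is a graded submodule, and there is an $n_0\ge1$ such that
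\begin{equation}\label{eq:AR}
\ob(C_n)=\sum_{|\alpha|=n-n_0}Y^\alpha\ob(C_{n_0})\qquad\text{for all }n\ge n_0 .
\end{equation}
All of these modules commute with localization. So \eqref{eq:AR} remains true, with the same $n_0$, after further shrinking.

\emph{Step 3: construction of $\Theta$.} Since $R_\p$ is $F$-pure, $1\otimes s\ne0$ in $F^*H_\p$. By Lemma \ref{lem:hull}(4), some linear map $F^*H_\p\to H_\p$ is nonzero on $1\otimes s$, and a multiple of that map sends $1\otimes s$ to $s$. This gives a $p$-linear endomorphism of $H_\p$ fixing $s$. Its restriction to $(H_{n_0+1})_\p$ is defined after shrinking. We obtain $\theta_{n_0+1}\in C_{n_0+1}$ with $\theta_{n_0+1}(s)=s$.

Suppose that $\theta_n\in C_n$ is given, with $n>n_0$. By \eqref{eq:AR}, there are $\phi_\alpha\in C_{n_0}$ such that
\[
\theta_n-\sum_{|\alpha|=n-n_0}\phi_\alpha\circ y^\alpha
\]
extends to some $\theta_{n+1}\in C_{n+1}$. The maps $\theta_n$ and $\theta_{n+1}$ agree on $H_{n-n_0}$. Thus the sequence $(\theta_n)$ is eventually constant on each $H_j$, and it is constant on $H_1$. Let $\Theta$ be its limit.
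\end{proof}

\subsection{The generic splitting theorem}
The point of the next theorem is that $f$ does not depend on $S$.

\begin{theorem}\label{thm:generic}
Let $R$ be a noetherian ring of prime characteristic $p>0$, and let $\p$ be a prime such that $R_\p$ is $F$-pure. There is an $f\notin\p$ with the following property. Let $\q\supseteq\p$ be a prime such that $f\notin\q$ and $(R/\p)_\q$ is regular, and let $S$ be a finite $R_\q$-algebra. If $R_\p\to S_\p$ splits, then $R_\q\to S$ splits.
\end{theorem}

\begin{proof}
Choose $f$ so that the $\gr_n$ are free and $H$ and $\Theta$ exist over $R_f$. Now localize everything at $\q$. Let $x_1,\dots,x_r\in\q$ lift a regular system of parameters of $A$. Put $x:=x_1\cdots x_r$ and $I_t:=(x_1^t,\dots,x_r^t)$.

The higher Koszul homology of $x_1^t,\dots,x_r^t$ vanishes on $A$-filtered modules and on their directed unions. So reduction modulo $I_t$ preserves short exact sequences of such modules. In particular,
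\begin{equation}\label{eq:strict}
H_1\cap I_tH=I_tH_1,
\end{equation}
and $M_{n,t}:=H_n/I_tH_n$ has the same length as $R/(\p^n+I_t)$.

We compute the socle of $M_{n,t}$. Suppose that $h\in H_{j+1}$, with $1\le j<n$, represents an element killed by $\p$. Then $\p^jh\subseteq I_tH_1$ by \eqref{eq:strict}. Since $\gr_j$ is free, Lemma \ref{lem:hull}(2) gives $h\in H_j+I_tH_{j+1}$. By induction, the socle of $M_{n,t}$ lies in $H_1/I_tH_1\cong A/I_tA$. It is therefore simple, generated by $x^{t-1}s$. Comparing lengths, we find that
\[
M_{n,t}\cong(0:_E\p^n+I_t),
\]
where $E$ is the injective hull of the residue field of $R_\q$. These submodules exhaust $E$.

Assume that $R\to S$ does not split. By Lemma \ref{lem:socle}, the socle of $M_{n,t}$ vanishes in $M_{n,t}\otimes_RS$ for some $n$ and $t$. Hence
\[
x^{t-1}s\otimes1\in I_t(H\otimes_RS).
\]
The rule $h\otimes b\mapsto\Theta(h)\otimes b^p$ defines a $p$-linear endomorphism of $H\otimes_RS$ that fixes $s\otimes1$. Iterating it gives
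\[
x^{q(t-1)}s\otimes1\in I_{qt}(H\otimes_RS)\qquad\text{for all }q=p^e .
\]
As $R_\p\to S_\p$ splits, there is a linear map $\psi\colon S\to R$ with $c:=\psi(1)\notin\p$. Applying $\mathrm{id}_H\otimes\psi$ and then \eqref{eq:strict}, we get $cx^{q(t-1)}\in I_{qt}A$. Since $x_1,\dots,x_r$ is a regular sequence on $A$, this gives $c\in I_qA$ for all $q$. By Krull's intersection theorem $c=0$ in $A$, which is a contradiction.
\end{proof}

\section{Cones over blow-ups at nine points}\label{sec:cones}

Let $D$ be a Dedekind domain or a field. A \emph{configuration} over $D$ consists of a smooth cubic $C\subset\mathbf P^2_D$ and nine disjoint sections $P_1,\dots,P_9$ of $C$. Let $X$ be the blow-up of $\mathbf P^2_D$ along these sections, and identify $C$ with its strict transform. Then $X$ is smooth and projective over $D$, and $\omega_{X/D}\cong\cO_X(-C)$. The normal bundle $N:=\cO_C(C)$ has degree $0$ on every fiber.

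Fix a very ample line bundle $L$ on $X$ such that
\[
R:=\bigoplus_{n\ge0}H^0(X,L^n)
\]
is generated in degree one. We call the normal domain $R$ the \emph{cone} of the configuration. Its formation commutes with flat base change. The complement $U$ of $\mathbf V(R_+)$ in $\Spec(R)$ is the $\mathbf G_m$-torsor $\Spec_X\bigoplus_{n\in\ZZ}L^n$ over $X$. For an $R$-algebra $B$, we write $U_B:=\Spec(B)\setminus\mathbf V(R_+B)$ and view it as a scheme over $X$.

\begin{definition}
The configuration is \emph{independent} over a field $k$ (a $D$-algebra) if the classes of $\cO_C(1),P_1,\dots,P_9$ in $\Pic(C_{\bar k})$ are linearly independent over $\ZZ$.
\end{definition}

\noindent Independence says that $\Pic(X_{\bar k})\to\Pic(C_{\bar k})$ is injective. It implies that $N$ has infinite order on $C_{\bar k}$, and that every curve on $X_{\bar k}$ meets $C_{\bar k}$.

\subsection{Connectedness in characteristic zero}\label{subsec:conn}
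In this subsection $D=k$ is an algebraically closed field of characteristic $0$, and the configuration is independent. We fix a prime number $p$ and a connected \'etale $\ZZ/p$-torsor $C'\to C$.

We use the following fact repeatedly. If a finite morphism to a connected noetherian scheme is equipped with a group action that is transitive on the fibers, then the group permutes the connected components of the source transitively.

\begin{lemma}\label{lem:global}
Let $\mu\colon Y\to X$ be the normalization of $X$ in a finite Galois extension of its function field. Then $Y\times_XC'$ is connected.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group, and let $G_0$ be the normal subgroup generated by the stabilizers of the closed points of $\mu^{-1}(C)$. The map $Y/G_0\to X$ is \'etale over a neighborhood of $C$. Every curve meets $C$, so the map is \'etale everywhere by purity of the branch locus. Since $X$ is simply connected, $G_0=G$.

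Write the Cartier divisor $\mu^*C$ as the sum $\Delta_1+\dots+\Delta_r$ of its connected components. They are permuted transitively by $G$. If $r=2$, then the stabilizer of any point of $\mu^{-1}(C)$ preserves both components, contrary to $G_0=G$.

Suppose that $r\geq3$. We use a standard argument about three disjoint divisors; compare \cite{Tot00}. Pull the $\Delta_i$ back to a resolution $\widetilde Y$ of $Y$. They are disjoint, they have the same degree against $L$, and $\Delta_i^2=\Delta_i\cdot\mu^*C=0$. By the Hodge index theorem they are numerically equivalent. Let $P$ be the identity component of the kernel of
\[
\Pic^0(\widetilde Y)\to\prod_\Gamma\Pic^0(\Gamma),
\]
where $\Gamma$ runs over the normalized irreducible components of $\Delta_3$. The bundle $\cO(\Delta_1-\Delta_2)$ is numerically trivial, and it is trivial near $\Delta_3$. So $M:=\cO(m(\Delta_1-\Delta_2))$ lies in $P$ for some $m>0$.

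Let $\alpha\colon\widetilde Y\to P^\vee$ be the Albanese map followed by the dual of the inclusion of $P$. Then $M$ is pulled back along $\alpha$, and $\alpha$ contracts every component of $\Delta_3$. For an ample divisor $\Xi$ on $P^\vee$ we have $\alpha^*\Xi\cdot\Delta_1=\alpha^*\Xi\cdot\Delta_3=0$. So $\alpha$ contracts every component of $\Delta_1$ as well, and $M$ is trivial on each of them. But on a component of $\Delta_1$ that dominates $C$, the bundle $M$ is the pullback of $N^m$. Taking norms shows that $N$ is torsion, a contradiction.

Hence $\mu^{-1}(C)$ is connected. If the $\ZZ/p$-torsor $Y\times_XC'$ over it were disconnected, it would have $p$ components, permuted transitively by $\ZZ/p$. An element of $G$ that fixes a closed point of $\mu^{-1}(C)$ preserves one of these components. It commutes with $\ZZ/p$, so it preserves all of them. Thus $G=G_0$ would act trivially on the set of components, contrary to transitivity.
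\end{proof}

Finite covers of the cone need not be graded, so we need a local version of the lemma. We pass through formal functions along $C$, in the spirit of \cite{HM68}.

\begin{proposition}\label{prop:local}
Let $O:=\prod_{n\ge0}R_n$ be the completion of $R$ at $R_+$. Let $T$ be the integral closure of $O$ in a finite Galois extension of $\Frac(O)$. Then $U_T\times_XC'$ is connected.
\end{proposition}

\begin{proof}
Let $C'_j$ be the \'etale cover of the thickened curve $jC$ that extends $C'$. Let $\mathfrak X$ be the formal scheme defined by the $C'_j$, and put $\Lambda_n:=H^0(\mathfrak X,L^n)$. The sheaf $\cO_{C'_j}$ is filtered by line bundles of degree $0$ on $C'$, so $H^0(C'_j,L^n)=0$ for $n<0$. Thus
\[
H^0(U\times_XC'_j,\cO)=\bigoplus_{n\ge0}H^0(C'_j,L^n)
\]
is a finite $R$-module, and flat base change to $O$ turns the sum into a product. For $j=1$ the product is a domain, so $U_O\times_XC'$ is connected. In the limit we get
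\[
\Lambda:=\varprojlim_jH^0(U_O\times_XC'_j,\cO)=\prod_{n\ge0}\Lambda_n\supseteq O.
\]

\emph{Step 1: if $g\in\Lambda_n$ satisfies a homogeneous equation $\sum_{i=0}^da_ig^i=0$ with $a_i\in R$ and $a:=a_d\ne0$, then $g\in R_n$.} Let $w$ be the degree of $ag$. This element is a root of a monic homogeneous polynomial over $R$. Choose a Galois cover $Y\to X$ as in Lemma \ref{lem:global} over whose function field the polynomial splits. Since $Y$ is normal, the roots $h_1,\dots,h_d$ lie in $H^0(Y,L^w)$.

The formal scheme $\mathfrak Y:=Y\times_X\mathfrak X$ is connected by Lemma \ref{lem:global}. Locally it is the completion of an \'etale $Y$-scheme, so it is normal by excellence. Hence $\bigoplus_mH^0(\mathfrak Y,L^m)$ is a domain. It contains $\bigoplus_mH^0(Y,L^m)$, and it contains $\bigoplus_m\Lambda_m$ because $\cO_X\to\mu_*\cO_Y$ splits. The relation $\prod_i(ag-h_i)=0$ now gives $ag=h_i$ for some $i$. As $ag$ is Galois invariant, $h:=h_i$ lies in $R_w$.

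The completed local rings of $\mathfrak X$ at closed points are those of $X$ at the closed points of $C$. So $ag=h$ shows that the rational section $h/a$ of $L^n$ is regular along $C$. Its polar divisor misses $C$ and is therefore empty. Thus $g=h/a\in R_n$.

\emph{Step 2: $O$ is integrally closed in $\Lambda$.} Let $0\neq g\in\Lambda$ be integral over $O$, and let $g_n$ be its lowest nonzero homogeneous component. The terms of lowest degree in an integral equation for $g$ give an equation for $g_n$ as in Step 1. So $g_n\in R_n$. Repeating the argument with $g-g_n$, we see that all components of $g$ lie in $R$.

\emph{Step 3: conclusion.} The Galois group $G$ of $T/O$ permutes the components of $U_T\times_XC'$ transitively. Let $G_1$ be the stabilizer of one component. The idempotent $e$ of that component lifts uniquely to each $U_T\times_XC'_j$. Taking $G$-invariants commutes with base change in characteristic $0$. So the rule
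\[
t\longmapsto\sum_{\gamma\in G/G_1}\gamma(et)
\]
defines compatible $O$-algebra maps $T^{G_1}\to H^0(U_O\times_XC'_j,\cO)$, and hence a map $T^{G_1}\to\Lambda$. By Step 2 its image is $O$. It is injective, because $T^{G_1}$ is a domain that is integral over $O$. Therefore $T^{G_1}=O$ and $G_1=G$.
\end{proof}

\subsection{Ordinary reduction}

\begin{theorem}\label{thm:ordinary}
Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and residue field $k$. Let $R$ be the cone of a configuration over $V$ that is independent over $K$, and let $\m:=\pi R+R_+$. If $C_k$ is ordinary, then $R_\m$ is a splinter.
\end{theorem}

\begin{proof}
By faithfully flat descent, we may assume that $V$ is complete and $k$ is algebraically closed. For the same reason it suffices to treat $\Rh=\prod_nR_n$, which is a complete normal local domain of dimension $4$. Put $\p:=R_+\Rh$ and $Q:=K/V$. Tensor products with $Q$ are taken over $V$.

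For a $V$-flat $\Rh$-module $M$ we have $H^{i+1}_\m(M)=H^i_\p(M\otimes Q)$. Hence there is an exact sequence
\begin{equation}\label{eq:four}
0\to H^1_\m(M)\to M\otimes Q\to H^0(U_{\Rh},M\otimes Q)\to H^2_\m(M)\to0,
\end{equation}
and $H^i(U_{\Rh},M\otimes Q)=H^{i+2}_\m(M)$ for $i\ge1$.

\emph{Step 1: a cohomology class.} Since $C_k$ is ordinary, it has a connected \'etale $\ZZ/p$-torsor. This lifts to a torsor $\nu\colon C'\to C$. The scheme $C'$ is smooth and proper over $V$, so its geometric generic fiber is connected too. Let $\sigma$ generate the covering group.

The sheaf $\nu_*\cO_{C'}$ is \'etale locally the regular representation. So on $\nu_*\cO_{C'}\otimes Q$, the operator $\sigma-1$ has kernel $\cO_C\otimes Q$, and its image is the kernel of the trace. The section $1/\pi$ has trace $p/\pi=0$. Thus, over the members of a finite affine cover of $C$, there are sections $\theta_a$ of $\nu_*\cO_{C'}\otimes Q$ with
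\[
\sigma\theta_a-\theta_a=1/\pi .
\]
The differences $\theta_a-\theta_b$ define a class $\xi\in H^1(C,\cO_C\otimes Q)$. Each $\pi\theta_a$ is invariant, so $\pi\xi=0$.

For an $\Rh$-algebra $B$, put $Z_B:=U_B\times_XC$ and $Z'_B:=U_B\times_XC'$.

\emph{Step 2: the pullback of $\xi$ to $Z_{\Rh^+}$ is nonzero.} Suppose otherwise. Then $\xi$ vanishes on $Z_S$ for some finite $\Rh$-subalgebra $S$ of $\Rh^+$. Subtracting a trivializing cochain from $(\theta_a)$ gives a section
\[
c\in H^0(Z'_S,\cO\otimes Q)\qquad\text{with}\qquad\sigma c-c=1/\pi .
\]
We will assign to $c$ a value at the vertex along each branch of $Z'_S$. Connectedness will force all of these values to agree.

Let $\overline K$ be an algebraic closure of $K$, and let $\overline V$ be the integral closure of $V$ in $\overline K$. Put $O:=\prod_n(R_n\otimes_V\overline K)$. The map $\Rh\to O$ is injective and flat, since $O$ is flat over the completion $\prod_n(R_n\otimes_VK)$ of $\Rh_\p$. The maximal ideal of $O$ contracts to $\p$. Embed $S$ over $\Rh$ in the integral closure $T$ of $O$ in a finite Galois extension of $\Frac(O)$. By Proposition \ref{prop:local}, the noetherian scheme $Z'_T$ is connected.

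Let $z$ be any point of $Z'_T$, and let $\Omega$ be an algebraic closure of its residue field. Let $B_z\subseteq O_z$ be the integral closures in $\Omega$ of the images of $\Rh$ and $O$. They have the following properties.
\begin{itemize}
\item We have $B_z=(\Rh/\mathfrak r)^+$ for a prime $\mathfrak r\subsetneq\p$. So $B_z$ is $V$-flat and $\dim\Rh/\mathfrak r\ge2$. If $z$ is a generic point of $Z'_T$, then its image in $\Spec(T)$ has height one. In that case going-down for $\Rh\to O\to T$ shows that $\mathfrak r$ has height at most one, so $\dim\Rh/\mathfrak r\ge3$.
\item As $Z'_S$ is finite over $U_{\Rh}$, the point $\Spec(\Omega)\to Z'_S$ extends uniquely to a $U_{\Rh}$-morphism $g_z\colon U_{B_z}\to Z'_S$.
\item As $O$ is complete, $O_z$ is local with residue field $\overline K$. The residue map $\varepsilon_z\colon O_z\to\overline K$ sends $\Rh$ to $V$, and hence sends $B_z$ into $\overline V$.
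\end{itemize}
Say that $c$ \emph{has value $\lambda\in\overline V\otimes Q=\overline K/\overline V$ at $z$} if $g_z^*c$ is the image of an element $b\in B_z\otimes Q$ with $\varepsilon_z(b)=\lambda$. This notion does not depend on the choice of $\Omega$. By Theorem \ref{thm:bhatt} and \eqref{eq:four}, there is at most one value at each point, and there is a value at each generic point.

Values are preserved by specialization. Indeed, let $z'$ lie in the closure of $z$. The point $z$ extends to an integral morphism $U_{O_z}\to Z'_T$ whose image is that closure. Choose a prime $\mathfrak w$ of $O_z$ that maps to $z'$. The fraction field of $O_z/\mathfrak w$ is an algebraic closure of the residue field of $z'$, and $O_z/\mathfrak w$ is integrally closed in it. So we may identify $O_z/\mathfrak w$ with $O_{z'}$. The quotient map sends $B_z$ into $B_{z'}$, and it is compatible with $g_z,g_{z'}$ and with $\varepsilon_z,\varepsilon_{z'}$. The image of $b$ then shows that $c$ has the same value at $z'$ as at $z$.

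Thus $c$ has a value at every point of $Z'_T$, and the value is constant on each irreducible component. By connectedness it is constant. On the other hand, we may take $B_{\sigma z}=B_z$, $\varepsilon_{\sigma z}=\varepsilon_z$ and $g_{\sigma z}=\sigma\circ g_z$. So the values at $z$ and $\sigma z$ differ by $1/\pi$, which is nonzero in $\overline K/\overline V$. This contradiction completes Step 2.

\emph{Step 3: purity.} Put $B:=\Rh^+$. The canonical module $\omega$ of $\Rh$ restricts to $\cO(-Z_{\Rh})$ on $U_{\Rh}$, because $U\to X$ is a $\mathbf G_m$-torsor and $\omega_{X/V}\cong\cO_X(-C)$. As $\Rh$ is normal, the injective hull of its residue field is
\[
E=H^4_\m(\omega)=H^2\bigl(U_{\Rh},\cO(-Z_{\Rh})\otimes Q\bigr).
\]
Let $S\subseteq B$ be finite and normal over $\Rh$. The associated primes of $S/\pi^nS$ lie over minimal primes of $\pi\Rh$, by going-down. So a local equation of $Z_S$ is a nonzerodivisor on $\cO_{U_S}/\pi^n$. Therefore
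\[
0\to\cO(-Z_S)\otimes Q\to\cO_{U_S}\otimes Q\to\cO_{Z_S}\otimes Q\to0
\]
is exact. Passing to the limit, it is also exact for $S=B$. Let $\delta_S$ be its connecting map from $H^1$ to $H^2$, and put $\eta:=\delta_{\Rh}(\xi)\in E$.

We have $\pi\eta=0$. For $a\in R_1$, the class $a\xi$ on $Z_{\Rh}$ is pulled back from $H^1(C,L\otimes Q)$. This group vanishes, because $L$ has positive degree on the fibers of $C$, which have genus one. So $\eta$ lies in the socle of $E$.

By Theorem \ref{thm:bhatt}, $H^1(U_B,\cO\otimes Q)=H^3_\m(B)=0$, so $\delta_B$ is injective. By Step 2, the image $\delta_B(\xi)$ of $\eta$ in the $B$-module $H^2(U_B,\cO(-Z_B)\otimes Q)$ is nonzero. Hence $\eta$ generates the socle of $E$, and $\eta\otimes1\ne0$ in $E\otimes_{\Rh}B$. By Lemma \ref{lem:socle}, the map $\Rh\to\Rh^+$ is pure.
\end{proof}

\subsection{Supersingular reduction}
Over a sufficiently ramified base, Theorem \ref{thm:ordinary} has a converse.

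\begin{proposition}\label{prop:supersingular}
Let $V_0$ be a discrete valuation ring with uniformizer $p$ and residue field $k$. Let $V$ be a discrete valuation ring that dominates $V_0$ and contains an element $\varpi$ with $\varpi^p=p$. Let $R$ be the cone of a configuration over $V_0$ that is independent over $k$. If the localization $R'$ of $R\otimes_{V_0}V$ at its homogeneous maximal ideal is a splinter, then $C_k$ is ordinary.
\end{proposition}

\begin{proof}
Let $(\overline R,\m)$ be the localization of $R/pR$ at its homogeneous maximal ideal, and put $B:=(R')^+$. The map $\overline R\to R'/\varpi R'$ is faithfully flat, and $R'/\varpi R'\to B/\varpi B$ is pure. So $\overline R\to B/\varpi B$ is pure.

The $p$-th power map is a ring isomorphism $B/\varpi B\to B/pB$. Composing $\overline R\to B/pB$ with its inverse gives a ring map $\beta\colon\overline R\to B/\varpi B$ such that $\beta(a^p)$ is the image of $a$. Thus a pure map factors through the Frobenius of $\overline R$, and so $\overline R$ is $F$-pure.

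Let $I$ be the homogeneous ideal of $C_k$ in $R/pR$. By $F$-purity, the map $H^3_\m(I)\to F^*H^3_\m(I)=H^3_\m(F^*I)$ is injective. In degree $0$, this says that the right vertical map in
\[
\begin{array}{ccc}
H^1(C_k,\cO_{C_k})&\longrightarrow&H^2(X_k,\cO(-C_k))\\[2pt]
\big\downarrow{\scriptstyle F}&&\big\downarrow{\scriptstyle F}\\[2pt]
H^1(pC_k,\cO_{pC_k})&\longrightarrow&H^2(X_k,\cO(-pC_k))
\end{array}
\]
is injective. The top map is injective since $H^1(X_k,\cO)=0$. Hence the left map is injective.

The kernel of $\cO_{pC_k}\to\cO_{C_k}$ is filtered by the bundles $N^{-j}$ with $1\le j<p$. They are nontrivial of degree $0$, so they have no cohomology. Thus $H^1(\cO_{pC_k})\to H^1(\cO_{C_k})$ is bijective. It follows that Frobenius is injective on $H^1(C_k,\cO_{C_k})$, which means that $C_k$ is ordinary.
\end{proof}

\section{The splinter locus}\label{sec:locus}

\subsection{Openness in prime characteristic}
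We begin with the affine statement.

\begin{theorem}\label{thm:affine}
Let $R$ be a noetherian ring of prime characteristic $p>0$. Assume that for every prime $\p$, the regular locus of $R/\p$ contains a nonempty open set.
\begin{enumerate}
\item $\Spl(R)$ is open.
\item If $R$ is a domain, there is a finite $R$-subalgebra $S$ of $R^+$ such that $\Spl(R)$ is the complement of $\mathbf V(\tau_{S/R})$.
\item If $R$ is $F$-pure, the ideals $\tau_{S/R}$, with $S$ a finite $R$-algebra, form a finite set of radical ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
For a prime $\p$ such that $R_\p$ is $F$-pure, choose $f_\p\notin\p$ as in Theorem \ref{thm:generic}. After replacing $f_\p$ by a multiple, we may assume that $(R/\p)_{f_\p}$ is regular. Put $W_\p:=\mathbf V(\p)\setminus\mathbf V(f_\p)$.

(1) The set $\Spl(R)$ is stable under generization. By Nagata's topological criterion \cite[Thm.\ 24.2]{Mat89}, it is enough to show that it contains a nonempty open subset of $\mathbf V(\p)$ whenever it contains $\p$. So let $R_\p$ be a splinter. Then $R_\p$ is $F$-pure, and $W_\p$ is defined. Let $\q\in W_\p$, and let $R_\q\to S$ be finite and surjective on spectra. The map $R_\p\to S_\p$ splits, so $R_\q\to S$ splits by Theorem \ref{thm:generic}. Hence $W_\p\subseteq\Spl(R)$.

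(2) Let $\p_1,\dots,\p_r$ be the generic points of the closed complement of $\Spl(R)$. The map $R_{\p_i}\to(R^+)_{\p_i}$ is not pure. So there is a finite subalgebra $S_i\subseteq R^+$ with $\tau_{S_i/R}\subseteq\p_i$. Let $S$ be the subalgebra generated by the $S_i$. Then $\tau_{S/R}\subseteq\p_i$ for all $i$, while $\mathbf V(\tau_{S/R})$ contains no point of $\Spl(R)$.

(3) The ideals are radical, as recalled in Section \ref{sec:prelim}. It therefore suffices to show that the set $\Sigma$ of all their minimal primes is finite. Suppose it is not. Choose a closed subset of $\Spec(R)$ that is minimal among those meeting $\Sigma$ in an infinite set. It is irreducible, say equal to $\mathbf V(\p)$. By minimality, $W_\p$ contains some $\q\in\Sigma$ with $\q\ne\p$. Choose $S$ such that $\q$ is minimal over $\tau_{S/R}$. Then $R\to S$ splits at $\p$ but not at $\q$, contradicting Theorem \ref{thm:generic}.
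\end{proof}

\begin{theorem}\label{thm:open}
Let $X$ be a locally noetherian scheme of prime characteristic in which every integral closed subscheme has a nonempty regular open subscheme. For example, $X$ may be quasi-excellent. Then $\Spl(X)$ is open.
\end{theorem}

\begin{proof}
The hypothesis passes to affine open subschemes, and to these Theorem \ref{thm:affine}(1) applies.
\end{proof}

\subsection{Failure of openness in mixed characteristic}
We first record the elementary failure at points of characteristic zero, which is probably known to experts.

\begin{example}\label{ex:easy}
Let $R:=\ZZ[1/3][x,y,z]/(x^3+y^3+z^3)$, and let $C$ be the corresponding elliptic curve over $\ZZ[1/3]$. The local ring at $(x,y,z)$ is a normal $\mathbf Q$-algebra, hence a splinter. For a prime $\ell\neq3$, multiplication by $\ell$ on $C$ gives a finite graded extension
\[
R\subseteq S:=\bigoplus_{n\ge0}H^0(C,[\ell]^*\cO(n)).
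\]
In degree $0$, the induced map on $H^2_{(x,y,z)}$ is multiplication by $\ell$ on $H^1(C,\cO_C)\cong\ZZ[1/3]$. So the degree $0$ part of the homogeneous ideal $\tau_{S/R}$ lies in $(\ell)$. Therefore none of the points $(\ell,x,y,z)$ lies in $\Spl(R)$, and $\Spl(R)$ is not open.
\end{example}

In this example, every splinter point of positive residue characteristic has a regular neighborhood. The next theorem gives failure at points of positive residue characteristic.

\begin{theorem}\label{thm:counter}
There are an excellent Dedekind domain $D$ of characteristic zero and a configuration over $D$, with cone $R$, such that the following hold.
\begin{enumerate}
\item $D$ has exactly one maximal ideal $\mathfrak n_\ell$ containing $\ell$ for each prime $\ell\ne3$, and it has no other maximal ideals.
\item With $\m_\ell:=\mathfrak n_\ell+R_+$, the complement of $\Spl(R)$ is $\{\m_\ell:\ell\equiv2\bmod3\}$.
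\end{enumerate}
Consequently, $R$ is an excellent normal domain of dimension $4$ whose splinter locus is not constructible. For $\ell\equiv1\bmod3$, the closed point $\m_\ell$ lies in $\Spl(R)$ but not in its interior.
\end{theorem}

\begin{proof}
Throughout the proof, $\ell$ denotes a prime different from $3$, and $C$ is the Fermat cubic $x^3+y^3+z^3=0$.

\emph{The configuration.} Localize $\ZZ[1/3][t_1,\dots,t_9]$ at the set of polynomials whose reduction modulo every $\ell$ is nonzero. The result is a principal ideal domain $\Lambda$ with maximal ideals $\ell\Lambda$. The ring
\[
D_0:=\Lambda[u_1,\dots,u_9]/(t_i^3+u_i^3+1:1\le i\le9)
\]
is finite \'etale over $\Lambda$. Its fibers over $\Spec(\Lambda)$ are the function fields of $C^9$ over $\mathbf Q$ and over the $\mathbf F_\ell$. So $D_0$ is a Dedekind domain with maximal ideals $\ell D_0$.

The sections $P_i:=[t_i:u_i:1]$ of $C$ are disjoint, because $t_i-t_j$ is a unit for $i\ne j$. This configuration is independent over $\Frac(D_0)$ and over each $D_0/\ell D_0$. Indeed, take the flex $[1:-1:0]$ as the origin of $C$. A relation $a\,\cO(1)+\sum a_iP_i=0$ in the Picard group gives $\sum a_iP_i=0$ in the group law. As $(P_1,\dots,P_9)$ is the generic point of $C^9$, all $a_i$ vanish. Then $a=0$ by degree.

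\emph{The base.} Let $K$ be obtained from $\Frac(D_0)$ by adjoining one $\ell$-th root $\ell^{1/\ell}$ of $\ell$ for every $\ell$. For each $\ell$, choose one valuation ring $V_\ell$ of $K$ that dominates $(D_0)_{(\ell)}$. For $\ell'\ne\ell$, the polynomial $T^{\ell'}-\ell'$ is separable modulo $\ell$. So the value group does not grow once $\ell^{1/\ell}$ has been adjoined, and $V_\ell$ is a discrete valuation ring. Put
\[
D:=\bigcap_\ell V_\ell .
\]
This ring contains the integral closure of $D_0$ in $K$, so its fraction field is $K$. A nonzero element of $K$ and its inverse are integral over $(D_0)_{(\ell)}$ for almost all $\ell$. Hence $D$ is a Krull domain. Its finitely generated $D_0$-subalgebras have dimension at most one by the Krull--Akizuki theorem, so the same holds for $D$. Therefore $D$ is a Dedekind domain, and its localizations at maximal ideals are precisely the $V_\ell$ \cite[Thms.\ 12.3 and 12.5]{Mat89}. This proves (1). A Dedekind domain of characteristic zero is excellent \cite[Tag 07QW]{Stacks}.

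\emph{The splinter locus.} Let $R$ be the base change to $D$ of the cone over $D_0$. Away from $\mathbf V(R_+)\cong\Spec(D)$, the scheme $\Spec(R)$ is smooth over $D$. Its local rings there are regular, hence splinters. The local ring at the generic point of $\mathbf V(R_+)$ is a normal $\mathbf Q$-algebra, so it is a splinter too.

The remaining points are the $\m_\ell$. By Theorem \ref{thm:ordinary} and Proposition \ref{prop:supersingular}, applied with $V=V_\ell$ and $V_0=(D_0)_{(\ell)}$, the ring $R_{\m_\ell}$ is a splinter if and only if $C$ is ordinary modulo $\ell$. The Hasse invariant is the coefficient of $(xyz)^{\ell-1}$ in $(x^3+y^3+z^3)^{\ell-1}$. It is nonzero modulo $\ell$ exactly when $\ell\equiv1\bmod3$. This proves (2).

Both residue classes modulo $3$ contain infinitely many primes. Hence $\Spl(R)$ and its complement both meet the irreducible set $\mathbf V(R_+)$ in a dense subset. The final assertions follow.
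\end{proof}

\end{document}
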